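# The Bruhat order on $\mathcal H$-primes in symmetric quantum nilpotent algebras.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the poset of torus-invariant prime ideals of every symmetric quantum nilpotent algebra, over any field and for all admissible parameters. The defining relations yield a word in a Coxeter group, and the poset is the Bruhat interval below the Demazure product of this word. The posets that arise are exactly the lower Bruhat intervals in Weyl groups of symmetrizable Kac–Moody algebras. No quantum group is assumed to act: the braid relations are deduced from the axioms on the Ore extension. An example with four generators shows that the result fails without symmetry.

## Introduction

Let $\mathbb K$ be a field. A *quantum nilpotent algebra*, or CGL extension [LLR], is an iterated Ore extension
$$R=\mathbb K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]$$
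with a rational action of a $\mathbb K$-torus $\mathcal H$ subject to three conditions. Each $x_k$ is an eigenvector, of weight $\chi_k$ say. Each $\delta_k$ is locally nilpotent (we put $\delta_1=0$). Each $\sigma_k$ is the restriction of some $h_k\in\mathcal H$ for which $\lambda_k:=\chi_k(h_k)$ is not a root of unity.

Write $R_{[j,k]}$ for the subalgebra generated by $x_j,\dots,x_k$, and $R_k:=R_{[1,k]}$. Following Goodearl and Yakimov [GY1], we call $R$ *symmetric* if:

- **(S1)** $\delta_k(x_j)\in R_{[j+1,k-1]}$ for all $j<k$;
- **(S2)** for each $j$ there is $h_j^*\in\mathcal H$ such that $\chi_k(h_j^*)\chi_j(h_k)=1$ for all $k>j$, and $\lambda_j^*:=\chi_j(h_j^*)$ is not a root of unity.

This class contains quantum matrices, quantum Schubert cells and multiparameter quantized Weyl algebras. It is the setting of the Goodearl–Yakimov construction of quantum cluster structures.

By the theory of Goodearl and Letzter [GLe], the prime spectrum of $R$ is stratified by the finite poset $\mathcal H\text{-Spec}(R)$ of $\mathcal H$-invariant primes. Cauchon's deleting-derivations algorithm [C] encodes these ideals by diagrams, but it does not give the inclusions between them.

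For quantum matrices, Launois [La] proved the conjecture of Goodearl and Lenagan that this poset is an interval in the Bruhat order of a symmetric group. For quantum Schubert cells of finite type, Mériaux and Cauchon [MC] matched the diagrams with the elements of a Bruhat interval, and Yakimov [Y1, Y2] determined the order. The proofs of Launois and Yakimov rest on the spectrum of an ambient quantum group. Nowlin [N] found further CGL extensions whose $\mathcal H$-primes form Bruhat intervals, by an iterative procedure. These results leave open whether the Bruhat order is a feature of particular examples or is forced by the axioms.

We prove that it is forced by the axioms of a symmetric algebra. When $\delta_l\ne0$, let $p(l)$ be the largest $j$ with $\delta_l(x_j)\neq0$. The classes of the equivalence relation generated by $l\sim p(l)$ will be called *colours*, and $i_k$ denotes the colour of $k$. Order monomials by comparing the exponents of the last variable first. We shall see that the leading monomial of $\delta_l(x_{p(l)})$ is
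$$\prod_{p(l)<r<l}x_r^{\,m_{i_ri_l}},$$
where the integer $m_{ba}\geq0$ depends only on the colours $b\neq a$. It is defined exactly when $(a,b,a)$ is a subword of $(i_1,\dots,i_n)$.

A Coxeter group $W$ with generators $s_a$ indexed by the colours is *compatible* with $R$ if:

- **(C1)** when $m_{ba}$ is defined, $s_a$ and $s_b$ commute if and only if $m_{ba}=0$;
- **(C2)** when $m_{ab}$ and $m_{ba}$ are both defined, $s_as_b$ has order $2,3,4,6$ or $\infty$ according as $m_{ab}m_{ba}$ is $0,1,2,3$ or at least $4$.

Put $w_0:=1$ and $w_k:=\max(w_{k-1},w_{k-1}s_{i_k})$, so that $w_n$ is the Demazure product of the word.

**Main Theorem.**

1. *If $R$ is a symmetric quantum nilpotent algebra and $W$ is compatible with $R$, then $\mathcal H\text{-Spec}(R)$ is isomorphic to the Bruhat interval $W_{\le w_n}$.*
2. *A poset is isomorphic to $\mathcal H\text{-Spec}(R)$ for some symmetric quantum nilpotent algebra $R$ if and only if it is a lower Bruhat interval in the Weyl group of a symmetrizable Kac–Moody algebra.*

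The isomorphism is given by an explicit recursion. Note that $R$ need not be connected graded, that its parameters may be multiplicatively independent, and that its relations determine only part of a Cartan matrix.

The proof attaches to each colour $a$ a skew derivation $E_a$, and studies the operator sending an $\mathcal H$-prime to the largest $E_a$-stable ideal that it contains. These operators play the role of minimal parabolic subgroups acting on Schubert varieties. Section 1 treats a single derivation. Sections 2 and 3 construct the $E_a$ and show that they satisfy quantum Serre relations. Section 4 shows that the operators satisfy the braid relations and no shorter ones. Section 5 contains the proof of the theorem, and an algebra satisfying (S1) but not (S2) whose $\mathcal H$-primes do not form a Bruhat interval.

The colours were introduced by Goodearl and Yakimov by means of prime elements [GY1]. Poisson analogues of the integers $m_{ba}$ appear in the classification of symmetric Poisson CGL extensions by Lu and Matviichuk [LM].

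The following notation and facts are used throughout.

- We regard a rational action of $\mathcal H$ as a grading by its character group, written additively. The $\mathcal H$-primes of a quantum nilpotent algebra are completely prime [GLe].
- If $P\subsetneq Q$ are $\mathcal H$-primes of a quantum nilpotent algebra, then $Q/P$ contains a nonzero homogeneous normal element. This is the *normal separation* theorem of Goodearl and Launois [GLa].
- For a graded noetherian domain $B$, we denote by $\mathcal F(B)$ its localization at all nonzero homogeneous elements.
- For $h\in\mathcal H$, an *$h$-derivation* satisfies $E(uu')=h(u)E(u')+E(u)u'$. It extends uniquely to $\mathcal F(B)$. We write $\operatorname{ad}_h(e)(u):=eu-h(u)e$.
- A *Cauchon derivation* is a locally nilpotent $h$-derivation $E$, homogeneous of some degree $\chi$, such that $q(E):=\chi(h)$ is not a root of unity. If $B$ is quantum nilpotent, then so is $B[x;h,E]$, with $x$ of degree $\chi$.
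- For two nonzero Cauchon derivations we put $\langle E_1,E_2\rangle:=\chi_1(h_2)\chi_2(h_1)$. This scalar and $q(E)$ depend only on the underlying maps, and are unchanged by rescaling them.
- The *core* of an $\mathcal H$-prime $J$ is $\pi_E(J):=\{u\mid E^r(u)\in J\text{ for all }r\ge0\}$. It is the largest $E$-stable ideal contained in $J$.
- For the subword and lifting properties of the Bruhat order we refer to [BB].

## 1. $\mathcal H$-primes in a Cauchon extension.

In this section we describe how the poset of $\mathcal H$-primes changes when one variable is adjoined. Symmetry is not needed yet.

In Sections 1 and 2, $B$ is a quantum nilpotent algebra, $\delta$ is a Cauchon derivation of $B$ (possibly zero), and $R=B[x;\sigma,\delta]$. Here $\sigma$ is the restriction of $g\in\mathcal H$, both $x$ and $\delta$ have degree $\xi$, and $\lambda:=\xi(g)$. Thus $\sigma\delta=\lambda\delta\sigma$. We write $\pi$ for $\pi_\delta$, say *stable* for $\delta$-stable, and put coefficients to the left of the powers of $x$.

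### 1.1. Cauchon's homomorphism.

We recall from [C, §2] and [LLR, §2] that the powers of $x$ form an Ore set, and that
$$\theta(u):=\sum_{r\ge0}\frac{\delta^r\sigma^{-r}(u)}{(1-\lambda)\cdots(1-\lambda^r)}\,x^{-r}\tag{1}$$
defines an injective graded homomorphism $B\to R[x^{-1}]$ with
$$x\theta(u)=\theta(\sigma u)x,\qquad R[x^{-1}]=\bigoplus_{j\in\mathbb Z}\theta(B)x^j.$$
Moreover $J\mapsto J^\theta:=R\cap\bigoplus_j\theta(J)x^j$ is a poset isomorphism from $\mathcal H\text{-Spec}(B)$ onto the set of $\mathcal H$-primes of $R$ not containing $x$.

The leading coefficient of an element of $J^\theta$ lies in $J$. If $K$ is a stable graded ideal, induction on the nilpotency index gives $\bigoplus_j\theta(K)x^j=\bigoplus_jKx^j$. Also, every graded ideal of $R$ contracts to a stable ideal of $B$. It follows that
$$J^\theta\cap B=\pi(J),\qquad\text{and}\qquad K^\theta=KR\ \text{ if $K$ is stable}.$$
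In particular $\pi(J)$ is an $\mathcal H$-prime.

### 1.2. The $\mathcal H$-primes lying over a stable ideal.

**Proposition 1.1.** *For each $\mathcal H$-prime $J$ of a quantum nilpotent algebra $B$, there is an Ore set $S_J\supseteq\mathbb K^*$ of nonzero homogeneous elements such that:*

1. *an $\mathcal H$-prime is disjoint from $S_J$ if and only if it is contained in $J$;*
2. *$(B/J)S_J^{-1}$ is a quantum torus with homogeneous generators.*

Separating Ore sets for quantum Schubert cells were constructed by Fryer and Yakimov [FY]. The proposition is trivial for $B=\mathbb K$, and we argue by induction on the number of generators. We assume it for $B$ until the end of §1.4, where we prove it for $R$. All results of this section then hold unconditionally.

We shall use the standard fact that a $\sigma$-invariant Ore set of $B$ is an Ore set of $R$ [G, Lemma 1.4].

**Proposition 1.2.** *Let $K$ be a stable $\mathcal H$-prime of $B$.*

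1. *There is a unique $d\in\mathcal F(B/K)$ of degree $\xi$, possibly zero, such that $\delta=\operatorname{ad}_g(d)$ on $B/K$.*
2. *Exactly two $\mathcal H$-primes of $R$ contract to $K$. They are $KR$ and the kernel $\widehat K$ of the homomorphism $R\to\mathcal F(B/K)$ sending $x$ to $d$.*
3. *If $\delta(B)\subseteq K$, then $\widehat K=K+Rx$, and $K$ is the only $\mathcal H$-prime with core $K$. Otherwise there is exactly one other $\mathcal H$-prime $K^+$ with core $K$. It covers $K$, and $\widehat K=(K^+)^\theta$.*

*Proof.* 1. Let $y^\alpha$ be the monomials of the quantum torus $(B/K)S_K^{-1}$. On this algebra $\delta$ is a finite sum of $g$-derivations of the form $y^\alpha\mapsto c(\alpha)y^\gamma y^\alpha$, where $y^\gamma$ has degree $\xi$. Consider one of them, and define a character $\rho$ by $\sigma(y^\alpha)y^\gamma=\rho(\alpha)y^\gamma y^\alpha$. Then $\rho(\gamma)=\lambda$, and the Leibniz rule gives
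$$\rho(\alpha)c(\gamma)+c(\alpha)=c(\alpha+\gamma)=\lambda c(\alpha)+c(\gamma).$$
Hence this derivation is $\operatorname{ad}_g\big(c(\gamma)(1-\lambda)^{-1}y^\gamma\big)$. Uniqueness follows from $\operatorname{ad}_g(d)(d)=(1-\lambda)d^2$.

2. Put $t:=x-d$. The $\mathcal H$-primes contracting to $K$ correspond to those of $\mathcal F(B/K)[t;\sigma]$. Suppose that such a prime is nonzero and does not contain $t$. Choose in it a monic homogeneous element $f=t^N+\sum_{i<N}f_it^i$ of least degree. The prime contains
$$(tf-ft)t^{-1}=\sum_{i<N}(\lambda^{N-i}-1)f_it^i.$$
So $f=t^N$, a contradiction. Thus the only $\mathcal H$-primes are $0$ and $(t)$.

3. We have $x\in\widehat K$ if and only if $d=0$, that is, if and only if $\delta(B)\subseteq K$. Now apply part 2 and §1.1. ∎

When $K=0$ we call $d$ the *inner element* of $\delta$.

### 1.3. Normal elements.

The element $\theta(z)x^N$ in the next proof is the one used by Goodearl and Launois [GLa] to construct normal elements.

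**Lemma 1.3.** *Let $K$ be a stable $\mathcal H$-prime with $\delta(B)\not\subseteq K$. Let $z\in B/K$ be nonzero, homogeneous and normal, with $zu=\phi(u)z$ and $\sigma(z)=\nu z$. Let $N$ be the largest integer with $\delta^N(z)\ne0$.*

1. *We have $\phi\delta\phi^{-1}=\kappa\delta$ on $B/K$ and $\phi(d)=\kappa d$, where $\kappa\nu\lambda^N=1$.*
2. *We have $N>0$ if and only if $z\in K^+/K$.*
3. *The element $z':=\delta^N(z)$ is not in $K^+/K$, and $z'u\equiv\sigma^N\phi(u)z'$ modulo $K^+$ for all $u$.*

*Proof.* We work modulo $K$. The element $f:=\theta(z)x^N$ lies in $R$. Its constant term is a nonzero multiple of $z'$, and
$$xf=\nu fx,\qquad f\theta(u)=\theta(\phi\sigma^Nu)f.$$
So $\psi(u):=fuf^{-1}$ defines an automorphism of $R[x^{-1}]$.

Let $R$ act on $R/Rx=B$, so that $x$ acts as $\delta$. If $u\neq0$ and $s$ is maximal with $\delta^s(u)\ne0$, then $\delta^s(f\cdot u)=\nu^sf\cdot\delta^s(u)$ is a nonzero multiple of $z'\delta^s(u)$. Hence $f$ acts injectively on $R/Rx$. Consequently an element $u\in R[x^{-1}]$ with $fu\in R$ lies in $R$.

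For $u\in B$ we have $f\psi^{-1}(u)=uf$, so $\psi^{-1}(u)\in R$. Comparing leading terms gives $\psi^{-1}(u)=(\phi\sigma^N)^{-1}(u)$. Now apply $\psi$ to $\delta(u)=xu-\sigma(u)x$. Since $\psi(x)=\nu^{-1}x$, we obtain $\lambda^N\phi\delta\phi^{-1}=\nu^{-1}\delta$. Together with the uniqueness of $d$, this proves part 1.

It follows that $\delta(zd^r)=\kappa^{-1}(1-\lambda^{r-N})zd^{r+1}$, so $\delta^r(z)\in\mathbb K^*zd^r$ for $r\le N$. For $r<N$ the element $zd^rx-zd^{r+1}$ of $R$ lies in $\widehat K=(K^+)^\theta$. Therefore $\delta^r(z)\in K^+$ for $r<N$. On the other hand $z'\notin K^+$, since otherwise $\delta(z')=0$ would put $z'$ in the core $K$. This proves part 2.

Finally, apply $\delta^N$ to $zu=\phi(u)z$ and reduce modulo $K^+$. Only the terms containing $z'$ survive, and they give part 3. ∎

### 1.4. Inclusions.

**Proposition 1.4.** *If $K\subseteq K'$ are stable $\mathcal H$-primes, then $\widehat K\subseteq\widehat{K'}$. Hence an $\mathcal H$-prime $P$ of $R$ lies in $\widehat{K'}$ if and only if $P\cap B\subseteq K'$.*

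*Proof.* We use descending induction on $K$, and may assume $K\neq K'$. The case $\delta(B)\subseteq K$ is clear. If $K^+\subseteq K'$, then $\widehat K=(K^+)^\theta\subseteq K'R$.

In the remaining case $S:=S_{K'}$ contains an element $s$ of $K^+$. Put $\overline B:=(B/K)S^{-1}$ and $\overline R:=(R/\widehat K)S^{-1}$, so that $\overline R$ is generated by $\overline B$ and $d$. For large $j$, the polynomial $\theta(s)x^j$ lies in $\widehat K$ and has leading coefficient $s$. Hence $\overline R$ is a finitely generated left $\overline B$-module.

Choose a nonzero homogeneous normal element $z\in K'/K$. It is normal in $\overline R$ by Lemma 1.3(1). If it were a unit of $\overline R$, the ascending chain $\overline Bz^{-i}$ would stabilize, and $z$ would be a unit of $\overline B$. This is impossible because $K'\cap S=\emptyset$.

So there is an $\mathcal H$-prime $P\supseteq\widehat K$ of $R$ which contains $z$ and is disjoint from $S$. Its contraction $K''$ satisfies $K\subsetneq K''\subseteq K'$. By induction, $\widehat K\subseteq P\subseteq\widehat{K''}\subseteq\widehat{K'}$. ∎

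*Proof of Proposition 1.1 for $R$.* For the prime $J^\theta$, take the set of all elements of $R$ of the form $\theta(s)x^j$ with $s\in S_J$ and $j\ge0$. This is an Ore set, with localization $\theta(BS_J^{-1})[x^{\pm1};\sigma]$, and both assertions follow from §1.1. Any other $\mathcal H$-prime has the form $\widehat K=K+Rx$, and we take $S_K$. The first assertion is then Proposition 1.4, and the second holds because $R/\widehat K=B/K$. ∎

## 2. Lifting derivations through a Cauchon extension.

We now relate the Cauchon derivations of $R$ to those of $B$. Let $d$ be the inner element of $\delta$, and put $t:=x-d$.

We embed $\mathcal F(R)$ in the ring of skew Laurent series in $x^{-1}$ over the division ring of fractions of $B$. The map $\theta$ extends to $\mathcal F(B)$, and (1) remains valid as an identity of series. Indeed, let $u$ be homogeneous with $\sigma(u)=\nu u$. Both sides of (1) are homogeneous series $f$ with leading term $u$ and $xf=\nu fx$. If their difference had leading term $u'x^{-r}$ with $r>0$, this relation would give $\sigma(u')=\nu u'$, whereas homogeneity gives $\sigma(u')=\nu\lambda^ru'$.

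Since $\delta(d^r)=(1-\lambda^r)d^{r+1}$, we get $\theta(d)=\sum_{r\geq0}\lambda^{-r}d^{r+1}x^{-r}$. Using $td=\lambda dt$, one deduces
$$t^{-1}=x^{-1}+\lambda^{-1}\theta(d)x^{-2}.\tag{2}$$

### 2.1. The two kinds of derivations.

The $g^{-1}$-derivation
$$\partial:=(1-\lambda^{-1})^{-1}\operatorname{ad}_{g^{-1}}(t^{-1})$$
kills $\mathcal F(B)$ and sends $x$ to $1$. It is therefore a Cauchon derivation of $R$, of degree $-\xi$, with $q(\partial)=\lambda$. The derivations that kill $x$ are described next.

**Lemma 2.1.** *Let $E'$ be a nonzero $h'$-derivation of $R$, homogeneous of degree $\chi'$, with $E'(x)=0$. There are a unique integer $m\ge0$ and a unique nonzero map $E:B\to B$ such that*
$$E'(\theta(u)x^j)=\theta(E\sigma^mu)\,x^{j+m}\qquad(u\in B,\ j\in\mathbb Z).\tag{3}$$
*We have $\chi'(g)\xi(h')=\lambda^m$, and $E$ is an $h$-derivation of degree $\chi$, where $h=h'g^{-m}$ and $\chi=\chi'-m\xi$.*

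*If $E'$ is a Cauchon derivation, then so is $E$, and $q(E)=q(E')$. If $e$ is the inner element of $E$, then that of $E'$ is $\theta(e)x^m$.*

We call $E'$ the *lift* of $E$ with *exponent* $m$.

*Proof.* Write $E'(\theta u)=\sum_r\theta(A_ru)x^r$. The map $A_r$ has degree $\chi'-r\xi$, so $\sigma A_r=\chi'(g)\lambda^{-r}A_r\sigma$. Applying $E'$ to $x\theta(u)=\theta(\sigma u)x$ gives $\xi(h')\sigma A_r=A_r\sigma$. Thus $A_r\neq0$ forces $\chi'(g)\xi(h')=\lambda^r$, and this holds for only one value $r=m$.

Put $E:=A_m\sigma^{-m}$. Then (3) holds, and the Leibniz rule for $E'$ shows that $E$ is an $h$-derivation. For $u\in B$,
$$E'(u)=E(\sigma^mu)x^m+\text{lower terms}.\tag{4}$$
As $E'(u)\in R$, we get $m\ge0$.

Local nilpotence passes from $E'$ to $E$ by (3), and $\chi(h)=\chi'(h')\lambda^{-m^2}\lambda^{m^2}=\chi'(h')$. Finally, $\operatorname{ad}_{h'}(\theta(e)x^m)$ kills $x$ because $\chi(g)\xi(h')=1$, and it agrees with (3) on $\theta(B)$. ∎

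The last statement shows that (3) also holds for $u\in\mathcal F(B)$. Substituting the formulas for $h$ and $\chi$ into the definition of the pairing gives the following rules.

**Lemma 2.2.** *Let $E',E_1',E_2'$ be lifts of the Cauchon derivations $E,E_1,E_2$, and let $m$ be the exponent of $E'$. Then*
$$\langle E_1',E_2'\rangle=\langle E_1,E_2\rangle,\qquad\langle E',\partial\rangle=\lambda^{-m},$$
*and $\langle E,\delta\rangle=\lambda^{-m}$ if $\delta\neq0$.*

### 2.2. Serre relations.

Let $D,E$ be nonzero Cauchon derivations of $B$, and let $e$ be the inner element of $E$. We call $(D,E)$ a *Serre pair of exponent $m\geq0$* if
$$\langle D,E\rangle=q(D)^{-m}\qquad\text{and}\qquad D^{m+1}(e)=0.$$

**Lemma 2.3.** *Let $(\delta,E)$ be a Serre pair of exponent $m$, where $E$ is an $h$-derivation of degree $\chi$. Put $\omega:=\chi(g)$, and let $\mathsf L,\mathsf R$ denote left and right composition with $\delta$. Then*
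$$\prod_{j=0}^m(\mathsf L-\omega\lambda^j\mathsf R)\,E=0.$$

*Proof.* Put $h':=hg^m$ and $E':=\operatorname{ad}_{h'}(\theta(e)x^m)$. The hypothesis on the pairing says that $\xi(h')=\omega^{-1}$. So $E'$ kills $x$ and satisfies (3), and in particular it preserves $R[x^{-1}]$. By (1), $\theta(e)x^m$ lies in $\mathcal F(B)[x;\sigma,\delta]$, so $E'$ preserves this ring too. Hence it preserves the intersection, which is $R$.

For $u\in B$ write $E'(u)=\sum_{r\ge0}A_r(\sigma^{m-r}u)x^{m-r}$. Then $A_0=E$, $A_{m+1}=0$, and $A_r$ has degree $\chi+r\xi$. Applying $E'$ to $xu=\sigma(u)x+\delta(u)$ and comparing coefficients gives
$$(1-\lambda^r)A_r=\omega^{-1}\delta A_{r-1}-\lambda^{m-r+1}A_{r-1}\delta.$$
The result follows by taking $r=1,\dots,m+1$. ∎

**Lemma 2.4.** *Let $D',E'$ be lifts of Cauchon derivations $D,E$, let $e,e'$ be the inner elements of $E,E'$, and let $N\geq1$.*

1. *If $D^N(e)=0$, then $D'^N(e')=0$.*
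2. *If $E'$ has exponent $m$ and $\delta^{m+1}(e)=0$, then $\partial^{m+1}(e')=0$.*
3. *If $D^N(d)=0$, then $D'^N(t^{-1})=0$.*

*Proof.* Part 1 follows from (3), because $e'=\theta(e)x^m$. In part 2, (1) shows that $e'$ is a polynomial of degree $m$ in $x$ over $\mathcal F(B)$. Part 3 follows from (2) and (3). ∎

## 3. The word of a symmetric quantum nilpotent algebra.

From now on $R$ is symmetric, with the notation of the introduction. We show that all the $\delta_l$ are obtained from the derivations $\partial$ by successive lifts. This produces the colours, the integers $m_{ba}$ and the derivations $E_a$.

We write $\theta_k,\partial_k$ for the maps attached to $R_k=R_{k-1}[x_k;\sigma_k,\delta_k]$. The element $h_k$ is not unique. However, $\lambda_k$ is determined when $\delta_k\ne0$, and $\theta_k$ is the identity when $\delta_k=0$. So the notion of lift does not depend on the choice of $h_k$.

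### 3.1. Descending a derivation.

Call a nonzero Cauchon $h$-derivation $E$ of $R_k$, of degree $\chi$, *admissible* if
$$E(x_j)\in R_{[j+1,k]}\quad\text{and}\quad\chi(h_j^*)\chi_j(h)=1\qquad\text{for all }j\le k.$$
By (S1) and (S2), every nonzero $\delta_l$ is an admissible derivation of $R_{l-1}$.

**Lemma 3.1.** *Let $E$ be an admissible derivation of $R_k$. If $E(x_k)=0$, then $E$ is the lift of an admissible derivation of $R_{k-1}$. Otherwise $h_k$ can be chosen so that $\lambda_k=1/\lambda_k^*$, and $E$ is then a scalar multiple of $\partial_k$.*

*Proof.* In the first case apply Lemma 2.1. The first admissibility condition descends by (4). The second descends because $\chi_k(h_j^*)\chi_j(h_k)=1$ for $j<k$.

In the second case $E(x_k)=c\in\mathbb K^*$, so $\chi=-\chi_k$. Admissibility gives $\chi_j(h)=\chi_j(h_k)^{-1}$ for $j<k$, and $\chi_k(h)=\lambda_k^*$. We may therefore take $h_k:=h^{-1}$. Now $E-c\partial_k$ is an $h$-derivation of degree $-\chi_k$ that kills $x_k$. If it were nonzero, Lemma 2.1 would give $\lambda_k^{m}=\lambda_k^{-2}$ with $m\ge0$, which is impossible. ∎

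Starting from $\delta_l\neq0$, we apply this lemma until its second case occurs, say on $R_j$. Thus $\delta_l$ is obtained from a multiple of $\partial_j$ by lifting through $x_{j+1},\dots,x_{l-1}$, with certain exponents $m(r,l)$ for $j<r<l$. By (3), $\delta_l$ kills $R_{[j+1,l-1]}$. By (4), $\delta_l(x_j)$ has leading monomial $\prod_rx_r^{m(r,l)}$. Hence $j=p(l)$.

We choose $h_j$ as in Lemma 3.1 for every $j$ in the image of $p$. Since lifts preserve $q$, we then have $\lambda_{p(l)}=\lambda_l$.

**Lemma 3.2.** *The map $p$ is injective.*

*Proof.* Suppose that $p(k)=p(l)=j$ with $k<l$. Let $E$ be the derivation of $R_{k-1}$ obtained by descending $\delta_l$. By Lemma 2.2, $\langle E,\delta_k\rangle=\lambda_k^{-m(k,l)}$. Both derivations descend to multiples of $\partial_j$, so this pairing also equals $\langle\partial_j,\partial_j\rangle=\lambda_j^2=\lambda_k^2$. This contradicts $m(k,l)\ge0$. ∎

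Consequently $\delta_l=0$ exactly when $l$ is the first occurrence of its colour, and otherwise $p(l)$ is the previous occurrence. The scalar $\lambda_k$ depends only on the colour $a=i_k$, and we denote it by $q_a$.

### 3.2. The derivations $E_a$.

A colour $a$ is *active at $k$* if it occurs both in $(i_1,\dots,i_k)$ and in $(i_k,\dots,i_n)$. We then define a Cauchon derivation $E_a^{(k)}$ of $R_k$. If $i_k=a$, it is $\partial_k$. Otherwise it is obtained by descending $\delta_l$, where $l$ is the next occurrence of $a$.

We have $q(E_a^{(k)})=q_a$. Up to nonzero scalars, the following rules hold, where $b=i_k$:

- $E_b^{(k)}=\partial_k$;
- if $b$ occurs before $k$, then $b$ is active at $k-1$ and $\delta_k=E_b^{(k-1)}$;
- if $a\ne b$ is active at $k$, then it is active at $k-1$, and $E_a^{(k)}$ is a lift of $E_a^{(k-1)}$.

**Proposition 3.3.**

1. *The exponent $m(r,l)$ depends only on $b=i_r$ and $a=i_l$. Denote it by $m_{ba}$.*
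2. *If $m_{ab}$ and $m_{ba}$ are both defined, then $q_a^{m_{ab}}=q_b^{m_{ba}}$.*
3. *If $a$ and $b$ are active at $k$ and $m_{ba}$ is defined, then $(E_b^{(k)},E_a^{(k)})$ is a Serre pair of exponent $m_{ba}$.*

*Proof.* The indices $k$ at which two given colours $a\neq b$ are both active form an interval. By Lemma 2.2 and the rules above, $\langle E_a^{(k)},E_b^{(k)}\rangle$ is constant on this interval. If $p(l)<r<l$ with $i_r=b$ and $i_l=a$, then $r$ lies in the interval, and the constant equals $q_b^{-m(r,l)}$. This proves parts 1 and 2, and the condition on the pairing in part 3.

The remaining condition follows by induction on $k$ from Lemma 2.4. Use its first part if $i_k\notin\{a,b\}$, its second if $i_k=b$, and its third if $i_k=a$. In the last two cases, if $k$ is the first occurrence of its colour, then $\delta_k=0$ and the hypothesis of that lemma holds trivially. ∎

**Corollary 3.4.** *The Weyl group of some symmetrizable generalized Cartan matrix is compatible with $R$.*

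*Proof.* Join $a$ and $b$ by an edge if $m_{ab}$ and $m_{ba}$ are both defined and positive. On a connected component, the $q_a$ are positive rational multiples of a single nonzero vector of $\mathbb K^*\otimes_{\mathbb Z}\mathbb Q$. So there are positive integers $d_a$ with $d_am_{ab}=d_bm_{ba}$ on every edge.

For $a\ne b$, put $c_{ab}:=-m_{ab}$ if both integers are defined. Put $c_{ab}:=-d_b$ if exactly one is defined and it is positive. Put $c_{ab}:=0$ otherwise. With $c_{aa}:=2$, this matrix is symmetrized by the $d_a$, and its Weyl group satisfies (C1) and (C2). ∎

## 4. Braid relations.

In this section $E_a,E_b$ are nonzero Cauchon derivations of a quantum nilpotent algebra. For $c\in\{a,b\}$, the map $E_c$ is an $h_c$-derivation of degree $\chi_c$, with $q_c:=q(E_c)$ and core operator $\pi_c$. We write $\pi_{ab}(J)$ for the largest subspace of $J$ stable under both derivations.

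### 4.1. The braid relation holds.

**Lemma 4.1.** *Assume one of the following.*

- *$(E_b,E_a)$ is a Serre pair of exponent $0$, and $N=2$.*
- *$(E_b,E_a)$ and $(E_a,E_b)$ are Serre pairs of exponents $m_{ba}$ and $m_{ab}$ with product $1$, $2$ or $3$, and $N=3$, $4$ or $6$ respectively.*

*Then $\pi_{ab}=\pi_{c_N}\cdots\pi_{c_1}$ for both alternating sequences $(c_1,\dots,c_N)$.*

*Proof.* It suffices to show that the monomials $E_{c_1}^{k_1}\cdots E_{c_N}^{k_N}$ span the algebra generated by $E_a$ and $E_b$. For $N=2$ this is immediate from Lemma 2.3.

In the other cases we prove it for the abstract $\mathbb N^2$-graded algebra defined by the two relations of Lemma 2.3. The assertion is unaffected by extending the field, or by twisting the product by a bicharacter. A twist allows us to replace the two scalars $\omega$ by any pair with the same product $\langle E_a,E_b\rangle$.

We may assume $m_{ab}=1$, so that $q_a=q_b^{m_{ba}}$. Choose $v$ with $v^2=q_b$, and make both scalars equal to $v^{-m_{ba}}$. The relations are now the usual quantum Serre relations. They define $U_v^-(\mathfrak g)$, with generators $F_a,F_b$, for $\mathfrak g$ of type $A_2$, $B_2$ or $G_2$.

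For this algebra we use the standard argument with Demazure modules. Let $V$ be the finite-dimensional simple module with highest weight vector $u_\Lambda$. Since $v$ is not a root of unity, $V$ is the quotient of the Verma module by the relations $F_c^{\Lambda(\alpha_c^\vee)+1}u_\Lambda=0$, over any field (see [J] and [Y2, §2.2]). The subspace $\mathbb K[F_{c_1}]\cdots\mathbb K[F_{c_N}]u_\Lambda$ is stable under $U_v^{\ge0}(\mathfrak g)$ and contains the lowest weight vector, so it equals $V$. For large $\Lambda$, the map $f\mapsto fu_\Lambda$ is injective on any given graded component of $U_v^-(\mathfrak g)$. The assertion follows. ∎

### 4.2. No shorter relation holds.

An *alternating chain* of length $r$ is a chain of $\mathcal H$-primes $K_0\subsetneq\dots\subsetneq K_r$ with $K_{j-1}=\pi_{c_j}(K_j)$, where the colours $c_j$ alternate between $a$ and $b$.

The next proof compares two normal elements by commuting them past each other. This idea comes from Joseph's analysis of the spectra of quantum groups [Jo].

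**Lemma 4.2.** *Suppose that $\langle E_a,E_b\rangle=q_a^{-m_{ab}}=q_b^{-m_{ba}}$ with $m_{ab},m_{ba}$ positive integers. Suppose that two alternating chains of length $r\geq1$, with different first colours, both start at $K$ and end at $Q$. Then $(s_as_b)^r=1$ in the Weyl group of the Cartan matrix with off-diagonal entries $-m_{ab},-m_{ba}$.*

*Proof.* Take a realization with $\alpha_b(\alpha_a^\vee)=-m_{ab}$ and $\alpha_a(\alpha_b^\vee)=-m_{ba}$. Put $M:=m_{ab}m_{ba}$, and choose the invariant form with
$$(\alpha_a,\alpha_a)=2m_{ba},\qquad(\alpha_b,\alpha_b)=2m_{ab},\qquad(\alpha_a,\alpha_b)=-M.$$

The ideal $K$ is stable under both derivations, and neither vanishes modulo $K$. We work modulo $K$. By normal separation, there is a nonzero homogeneous normal element $z$ lying in the terms of index $1$ of both chains. Let $\zeta$ be its degree and $\phi$ its automorphism. Lemma 1.3 gives scalars $\kappa_c$ and positive integers $N_c$ such that
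$$\phi E_c\phi^{-1}=\kappa_cE_c,\qquad\kappa_c\,\zeta(h_c)=q_c^{-N_c}.$$
Since $\phi$ commutes with $\mathcal H$ and with the core operators, Proposition 1.2(3) shows inductively that it fixes every term of both chains. Let $\Lambda$ be a weight with $\Lambda(\alpha_c^\vee)=N_c$.

For $\nu=k_a\alpha_a+k_b\alpha_b$, write
$$h^\nu:=h_a^{k_a}h_b^{k_b},\qquad\chi^\nu:=k_a\chi_a+k_b\chi_b,\qquad\kappa^\nu:=\kappa_a^{k_a}\kappa_b^{k_b}.$$
Along the first chain define $z_0:=z$ and $z_j:=E_{c_j}^{n_j}(z_{j-1})$, where $n_j$ is maximal subject to $z_j\notin K_{j-1}$. Put $\nu_j:=\sum_{i\le j}n_i\alpha_{c_i}$. By Lemma 1.3(3), $z_j$ is nonzero and normal modulo $K_j$, with automorphism $h^{\nu_j}\phi$. Its degree is $\zeta+\chi^{\nu_j}$.

Lemma 1.3(1), applied modulo $K_j$ with $c=c_{j+1}$, now gives
$$q_c^{-n_{j+1}}=\kappa_c\,\zeta(h_c)\,\chi_c(h^{\nu_j})\,\chi^{\nu_j}(h_c)=q_c^{-(\Lambda-\nu_j)(\alpha_c^\vee)}.$$
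So $\Lambda-\nu_{j+1}=s_c(\Lambda-\nu_j)$. Hence $\nu:=\nu_r$ satisfies $\Lambda-\nu=y\Lambda$, where $y=s_{c_r}\cdots s_{c_1}$. The second chain yields $z_r'$, $\nu'$ and $y'$ in the same way.

Both $z_r$ and $z_r'$ are nonzero and normal in the domain obtained by factoring out $Q$. Since $\phi(z)=z$, we have there
$$z_rz_r'=\kappa^{\nu'}\zeta(h^\nu)\chi^{\nu'}(h^\nu)\,z_r'z_r,$$
and the same formula holds with the two chains exchanged. Therefore
$$\kappa^{\nu+\nu'}\zeta(h^{\nu+\nu'})\,\chi^{\nu'}(h^\nu)\chi^\nu(h^{\nu'})=1.$$
The $M$-th power of the left side is $\rho^{(\nu,\nu')-(\Lambda,\nu+\nu')}$, where $\rho:=q_a^{m_{ab}}=q_b^{m_{ba}}$ is not a root of unity. So the exponent vanishes, which says that $(y\Lambda,y'\Lambda)=(\Lambda,\Lambda)$.

Thus $(\Lambda,\Lambda-y^{-1}y'\Lambda)=0$. As $\Lambda$ is strictly dominant, this forces $y=y'$. These are the two alternating products of length $r$, so $(s_as_b)^r=1$. ∎

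## 5. An isomorphism between $\mathcal H\text{-Spec}(R)$ and a Bruhat interval.

We now prove the Main Theorem, in a stronger form that is suited to induction. We then identify the interval in the standard examples, and show that symmetry cannot be omitted.

### 5.1. Construction of the isomorphism.

**Theorem 5.1.** *Let $R$ be symmetric and let $W$ be compatible with $R$. For each $k$ there is a poset isomorphism $v\mapsto J_v^{(k)}$ from $W_{\le w_k}$ onto $\mathcal H\text{-Spec}(R_k)$ with the following property. For every colour $a$ active at $k$, the core of $J_v^{(k)}$ with respect to $E_a^{(k)}$ is $J^{(k)}_{\min(v,vs_a)}$.*

*Proof.* The case $k=0$ is trivial. Assume the result for $k-1$, and put
$$B:=R_{k-1},\quad x:=x_k,\quad\delta:=\delta_k,\quad b:=i_k,\quad w:=w_{k-1},\quad J_v:=J_v^{(k-1)}.$$
Write $\underline v:=\min(v,vs_b)$. For $v\le w$ we have $\pi_\delta(J_v)=J_{\underline v}$. This is the induction hypothesis if $b$ occurs before $k$. If it does not, then $\delta=0$ and $\underline v=v$.

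*Step 1: the isomorphism.* We have $v\le w_k$ if and only if $\underline v\le w$. For such $v$ define
$$Q_v:=J_vR_k\ \text{ if }v=\underline v,\qquad Q_v:=\widehat{J_{\underline v}}\ \text{ otherwise}.$$
By Proposition 1.2, $v\mapsto Q_v$ is a bijection onto $\mathcal H\text{-Spec}(R_k)$, and
$$Q_v=J_v^\theta\ \text{ if }v\le w,\qquad Q_v=J_{\underline v}+R_kx\ \text{ if }v\not\le w.\tag{5}$$
In the second case $\underline v<v$ and $\delta(B)\subseteq J_{\underline v}$.

If $v'\le w$, then §1.1 shows that $Q_v\subseteq Q_{v'}$ if and only if $v\le v'$. If $v'\not\le w$, then Proposition 1.4 shows that $Q_v\subseteq Q_{v'}$ if and only if $\underline v\le\underline{v'}$. By the lifting property this is again equivalent to $v\le v'$. So we have a poset isomorphism, and we put $J_v^{(k)}:=Q_v$.

It remains to compute the cores. We write $E_c$ for $E_c^{(k)}$ and $\pi_c$ for its core operator.

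*Step 2: the easy cores.* Recall that $E_b=\partial_k$. For a stable $K$, the ideal $KR_k$ is $\partial_k$-stable. The ideal $\widehat K$ is not: it contains a polynomial whose leading coefficient is outside $K$, and repeated differentiation gives an element of $B\setminus K$. Hence $\pi_b(Q_v)=Q_{\underline v}$.

Let $a\neq b$ be active at $k$. Then $m:=m_{ba}$ is defined, and $E_a$ is the lift of $E_a^{(k-1)}$ with exponent $m$. For $v\le w$, the required formula for $\pi_a(Q_v)$ follows from (3), (5) and the induction hypothesis.

For $v\not\le w$ we use a second induction, on $\ell(v)$. Write $v=v_0y$, where $v_0$ is the minimal element of the coset $v\langle s_a,s_b\rangle$. Then $y$ is an alternating product of some length $r\ge1$, ending in $s_b$. Let $N\le\infty$ be the order of $s_as_b$. We have $r\le N$, and $vs_a<v$ if and only if $r=N$.

The formulas for $\pi_a$ and $\pi_b$ hold on all elements shorter than $v$. So for such an element $v'$, the ideal $\pi_{ab}(Q_{v'})$ is indexed by the minimal element of the coset of $v'$. In particular
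$$\pi_{ab}(Q_v)=\pi_{ab}(Q_{vs_b})=Q_{v_0}.$$

We shall also need the following remark.

$(*)$ *If $r\ge3$, then $m_{ab}$ is defined.*

Indeed, in this case $s_a$ and $s_b$ do not commute, and $s_bs_a\le v\le w_k$. Thus $(b,a)$ is a subword of $(i_1,\dots,i_k)$. Since $i_k=b$, so is $(b,a,b)$.

*Step 3: if $r=N$, then $Q_v$ is not $E_a$-stable.* By (C1), (C2), $(*)$ and Proposition 3.3, Lemma 4.1 applies. If $Q_v$ were $E_a$-stable, then $\pi_{ab}(Q_v)$ would be obtained from $Q_v$ by $N-1$ alternating core operators, beginning with $\pi_b$. This produces an ideal indexed by an element of length $\ell(v_0)+1$, contradicting $\pi_{ab}(Q_v)=Q_{v_0}$.

*Step 4: if $Q_v$ is not $E_a$-stable, then $r=N$ and $\pi_a(Q_v)=Q_{vs_a}$.* Write $\pi_a(Q_v)=Q_{v'}$. By Proposition 1.2(3), $v$ covers $v'$. Since $\pi_{ab}(Q_{v'})=Q_{v_0}$, we have $v'=v_0y'$ with $y'\in\langle s_a,s_b\rangle$ of length $r-1$.

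As $x\in Q_v$ and $E_a(x)=0$, we have $x\in Q_{v'}$. By (5), $v'\not\le w$ and $v's_b<v'$. So $r\ge2$ and $y'$ ends in $s_b$. It is enough to prove that $r=N$, for then $y=y's_a$. There are three cases.

- If $m=0$, then $N=2$, so $r=N$.
- Suppose that $m>0$ and $r=2$. Then $v'=v_0s_b$, so $\delta(B)\subseteq J_{v_0}$ and $Q_{v'}=Q_{v_0}+R_kx$. Modulo the $E_a$-stable ideal $Q_{v_0}$, the map $\theta$ is the identity. Hence (3) gives $E_a(R_k)\subseteq Q_{v_0}+R_kx^m\subseteq Q_v$. This contradicts the assumption that $Q_v$ is not stable.
- Suppose that $m>0$ and $r\ge3$. By $(*)$ and Proposition 3.3, $m_{ab}$ is defined and positive. The letters of $y$ give an alternating chain of length $r$ from $Q_{v_0}$ to $Q_v$. The letters of $y'$, followed by the step $Q_{v'}\subsetneq Q_v$ of colour $a$, give a second one. Their last colours differ, hence so do their first. By Lemma 4.2 and (C2), $N$ divides $r$. So $r=N$.

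Steps 3 and 4 give $\pi_a(Q_v)=Q_{\min(v,vs_a)}$, which completes both inductions. ∎

Taking $k=n$ proves the first part of the Main Theorem. Formula (5) makes the isomorphism explicit.

**Corollary 5.2.** *Let $v\le w_n$. Put $v_n:=v$, and define $v_{k-1}:=v_k$ if $v_k\le w_{k-1}$ and $v_{k-1}:=v_ks_{i_k}$ otherwise. Starting from $P_0:=0$, put $P_k:=P_{k-1}^{\theta_k}$ in the first case and $P_k:=P_{k-1}+R_kx_k$ in the second. Then $P_n$ is the $\mathcal H$-prime of $R$ corresponding to $v$.*

The steps of the second kind select a reduced subword for $v$. The construction in Proposition 1.1 therefore shows that $R/P_n$ localizes to a quantum torus on $n-\ell(v)$ generators. Like every Bruhat interval, $\mathcal H\text{-Spec}(R)$ is graded, Eulerian and shellable [BB].

### 5.2. The intervals that occur.

Let $(i_1,\dots,i_n)$ be a word in the simple reflections of a symmetrizable Kac–Moody algebra, and put $\beta_k:=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$.

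**Proposition 5.3.** *Let $R$ be a symmetric quantum nilpotent algebra graded by the root lattice, with $\chi_k=\beta_k$ and with $h_k$ acting in degree $\gamma$ by $q^{(\beta_k,\gamma)}$. Suppose that the number of $k$ with $\delta_k=0$ is the number of distinct letters in the word. Then $\mathcal H\text{-Spec}(R)$ is isomorphic to the Bruhat interval below the Demazure product of the word in the Weyl group.*

*Proof.* Let $\delta_l\ne0$. We claim that its descent to $R_r$ has degree $\gamma=s_{i_1}\cdots s_{i_r}\alpha_{i_l}$ and automorphism $q^{(\gamma,-)}$. This holds for $r=l-1$. If the descent continues through $x_r$, Lemma 2.1 gives the exponent
$$m=\frac{2(\gamma,\beta_r)}{(\beta_r,\beta_r)}=-\alpha_{i_l}(\alpha_{i_r}^\vee),$$
and the new degree $\gamma-m\beta_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_l}$. This proves the claim.

As $m\geq0$, the descent cannot pass an index $r$ with $i_r=i_l$. It can stop at $r$ only if $\gamma=-\beta_r$, that is, if $i_r=i_l$. So $p(l)$ is the previous occurrence of the letter $i_l$. In particular $\delta_l=0$ at every first occurrence, and by hypothesis nowhere else. Thus the colours are the letters, and the $m_{ba}$ are the negatives of entries of the Cartan matrix. Hence the Weyl group is compatible with $R$. ∎

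For a reduced word of $w$, Goodearl and Yakimov [GY2] show that the quantum unipotent cell $A_q(\mathfrak n_+(w))$ over $\mathbb Q(q^{1/2})$ is a symmetric quantum nilpotent algebra with these properties, after replacing $q$ by $q^{-1}$ if necessary. So every lower Bruhat interval of a symmetrizable Kac–Moody Weyl group occurs. With Corollary 3.4 and Theorem 5.1, this proves the second part of the Main Theorem.

In concrete cases the interval can be read directly from the relations.

- For $m\times m'$ quantum matrices, with generators $Z_{i,\alpha}$ in lexicographic order, the predecessor of $(i,\alpha)$ is $(i-1,\alpha-1)$. The corresponding monomial is $Z_{i-1,\alpha}Z_{i,\alpha-1}$. The colours are the diagonals, and $S_{m+m'}$ is compatible, with $(i,\alpha)$ giving the letter $s_{m'+i-\alpha}$. The product of the word is the permutation exchanging the first $m$ positions with the last $m'$. We recover the interval of restricted permutations found in [La].
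- For the multiparameter quantized Weyl algebra with $2N$ generators, in its symmetric presentation [GY2], the word is $(N,\dots,1,1,\dots,N)$. The only nonzero integers are $m_{j-1,j}=1$, and the parameters $q_j$ are unrelated. The poset is the interval below the transposition $(1,N+1)$ in $S_{N+1}$.

### 5.3. An example without symmetry.

Let $q\in\mathbb K^*$ not be a root of unity, and let $R$ have generators $x_1,\dots,x_4$ and relations
$$x_2x_1=qx_1x_2,\qquad x_3x_2=qx_2x_3,\qquad x_3x_1=q^{-1}x_1x_3+x_2,$$
$$x_4x_1=q^3x_1x_4+x_2,\qquad x_4x_2=qx_2x_4,\qquad x_4x_3=q^{-2}x_3x_4.$$
The four overlaps $x_kx_jx_i$ with $k>j>i$ resolve, so $R$ is an iterated Ore extension. Let $(s,t)\in\mathcal H:=(\mathbb K^*)^2$ act on the generators by $s,\ st,\ t,\ t$. With
$$h_1=h_2=(q,q),\qquad h_3=(q^{-1},q^2),\qquad h_4=(q^3,q^{-2}),$$
the algebra $R$ is quantum nilpotent, and it satisfies (S1).

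**Proposition 5.4.** *The poset $\mathcal H\text{-Spec}(R)$ is not isomorphic to a Bruhat interval of any Coxeter group.*

*Proof.* The algebra $B:=R_3$ is symmetric, with word $(a,b,a)$ and $m_{ba}=1$. So its $\mathcal H$-primes form the Bruhat order of $S_3$. Four of them contain $x_2$, namely $(x_2)$, $(x_1,x_2)$, $(x_2,x_3)$ and $(x_1,x_2,x_3)$. These are $\delta_4$-stable.

Since $\delta_4\neq0$ and $\delta_4(x_2)=0$, the other two are $0$ and $0^+$. The ideal $0^+$ is the second atom, so it lies in $(x_1,x_2)$ and in $(x_2,x_3)$.

By Proposition 1.2, the $\mathcal H$-primes of $R$ are $0$, the ideal $P:=\widehat0=(0^+)^\theta$, and the eight ideals generated by $x_2$ together with a subset of $\{x_1,x_3,x_4\}$. By §1.1, $P$ lies in $(x_1,x_2)$ and in $(x_2,x_3)$, but not in $(x_2)$. By Proposition 1.4, it also lies in $(x_2,x_4)$.

Thus $P$ and $(x_2)$ have three common covers. This cannot happen in the Bruhat order of a Coxeter group [BCM, Theorem 3.2]. ∎

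Condition (S2) is therefore essential. Propositions 1.2 and 1.4 still compute the poset recursively from the core operators for an arbitrary quantum nilpotent algebra, but we do not know which posets arise in that generality.
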